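\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\D{\mathbb{D}}
\newcommand\Q{{\bf Q}^{n-2}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Gscr{\mathscr{G}}
\newcommand\Hscr{\mathscr{H}}
\newcommand\Lscr{\mathscr{L}}
\newcommand\dist{\mathrm{dist}}
\newcommand\length{\mathrm{length}}
\newcommand\Flux{\mathrm{Flux}}
\newcommand\hm{\mathrm{hm}}

\begin{document}

\begin{center}
{\bf\Large Complete minimal surfaces with prescribed\\ \smallskip Gauss map and flux}
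\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Let $M\not\cong\C$ be an open Riemann surface of arbitrary topology and $G:M\to\Q$ a full holomorphic map. We prove that $G$ is the Gauss map of complete conformal minimal immersions $M\to\R^n$ of every flux if and only if the Osserman curvature estimate, localized at the ends of $M$, fails for $G$ at some end and at every end which is not a puncture. On any open Riemann surface, the estimate fails at all ends exactly when complete immersions are dense among those with Gauss map $G$ and any given flux. This is the case for a generic $G$, which answers a question of Alarc\'on and L\'opez. As an application, every hyperbolic Riemann surface of finite topology has complete conformal minimal immersions into $\R^3$, with any flux, whose Gauss map omits four points.

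\noindent{\bf Keywords}\hspace*{0.1cm} Complete minimal surface, Riemann surface, Gauss map, flux, curvature estimate.

\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm} 53A10, 53C42, 30F15, 54E52.
}
\end{quote}

\section{Introduction and main results}\label{sec:intro}

\noindent
Fix an integer $n\ge3$ and a connected open Riemann surface $M$. If $u:M\to\R^n$ is a conformal minimal immersion, then $\Phi=2\partial u$ is a $\C^n$-valued holomorphic $1$-form without zeros. Its projectivization is the {\em Gauss map}
\[
\Gscr(u)=[\Phi]:M\to\Q=\{z_1^2+\cdots+z_n^2=0\}\subset\C\mathbb P^{n-1},
\]
and its periods define the {\em flux} $\Flux(u)\in H^1(M,\R^n)$ by $\Flux(u)(\gamma)=\Im\int_\gamma\Phi$. A map to $\Q$ is {\em full} if no hyperplane contains its image. All spaces of maps carry the compact-open topology.

Alarc\'on, Forstneri\v c, and L\'opez \cite{AFL} showed that every full holomorphic map $G:M\to\Q$ is the Gauss map of conformal minimal immersions of every flux. To decide when such an immersion can be {\em complete} is an old problem. Necessary conditions come from value distribution theory. The best known is Fujimoto's theorem \cite{Fujimoto} that for $n=3$ at most four values are omitted; see also Weitsman and Xavier \cite{WX}. Sufficient conditions on the plane and the disc were given by Su and Li; see the account in \cite[Section 1]{ALa}. Alarc\'on and L\'arusson \cite{ALa} found the weak homotopy type of the set of Gauss maps of complete immersions. Alarc\'on and L\'opez \cite{AL} proved that a generic $G$ violates the Osserman curvature estimate, and asked whether a generic $G$ is the Gauss map of a complete immersion.

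\subsection{The Osserman estimate at an end}
Let $K_u$ be the Gauss curvature of $u$, and $d_u(p)$ the intrinsic distance from $p$ to the ideal boundary of the domain of $u$. The classical way to rule out completeness is to derive a bound for $|K_u|d_u^2$ from properties of the Gauss map; see \cite{Osserman,Ros}. Our main result is a converse to this method. The example in \cite[Section 4.4]{AL} shows that a converse must treat each end separately.

An {\em end} of $M$ is a compatible choice of a component of $M\setminus K$ for each compact set $K$. The chosen components are a basis of {\em neighborhoods} of the end. An end is {\em annular} if some neighborhood is an annulus. It is then conformally either a {\em puncture}, $\{|z|>1\}$ with $z\to\infty$, or a {\em funnel}, $\{r_0<|z|<1\}$ with $|z|\to1$.

\begin{definition}\label{def:tame}
A full holomorphic map $G:M\to\Q$ is {\em tame} at an end if the end has a neighborhood $U$ with the following property. For each compact set $Y\subset U$ there is a constant $C$ such that
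\[
|K_u(p)|\,d_u(p)^2\le C
\]
for every simply connected domain $D\subset U$, every conformal minimal immersion $u:D\to\R^n$ with Gauss map $G|_D$, and every $p\in D\cap Y$. Otherwise $G$ is {\em wild} at the end.
\end{definition}

Only simply connected domains appear here, so the definition involves no period problem.

\begin{theorem}\label{th:main}
Let $M$ be an open Riemann surface not biholomorphic to $\C$, and let $G:M\to\Q$ be a full holomorphic map. The following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item For every $F\in H^1(M,\R^n)$ there is a complete conformal minimal immersion $M\to\R^n$ with Gauss map $G$ and flux $F$.
\item $G$ is wild at some end of $M$, and at every end which is not a puncture.
\end{enumerate}
\end{theorem}

The second theorem answers the question from \cite{AL} in a strong form.

\begin{theorem}\label{th:generic}
Let $M$ be any open Riemann surface. A full holomorphic map $G:M\to\Q$ is wild at every end if and only if, for every $F\in H^1(M,\R^n)$, the complete immersions are dense in the fibre $(\Gscr,\Flux)^{-1}(G,F)$. They are then residual in that fibre. The maps $G$ with this property form a residual subset of $\Oscr(M,\Q)$.
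\end{theorem}

The existence proof has two steps. Near a wild end there are discs with a metric which is tiny at some point although the boundary is far from that point. Nothing is known about the shape of these discs. In the first step (Proposition \ref{pr:attach}) we reshape them so that they are attached to a given domain along a prescribed arc. In the second (Proposition \ref{pr:wall}) we enlarge the metric along the boundary of the domain, except near finitely many points, and at each of these points we open a narrow gap into one of the discs. Since only discs are added, no new periods arise. For the converse at an end of infinite topology, we choose a flux so large that short loops force a divergent path of finite length.

\subsection{Explicit criteria and finite topology}
The measure $\mu=\frac1{2\pi}|K_u|\,dA_u$ depends only on $G=\Gscr(u)$. For $n=3$ it is $1/2\pi$ times the spherical area covered by $G$, counted with multiplicity.

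\begin{theorem}\label{th:tests}
Let $G:M\to\Q$ be a full holomorphic map.
\begin{enumerate}[{\rm (i)}]
\item $G$ is wild at a puncture $z=\infty$ if and only if $\int^\infty|z|^{-1/2}d\mu=\infty$.
\item $G$ is wild at an end if each neighborhood $U$ of it admits a conformal embedding $\psi:\D\to U$ with
\[
\limsup_{r\to1}\Big(\int_{|z|<r}\log\frac r{|z|}\,d(\psi^*\mu)-\log\frac1{1-r}\Big)=+\infty .
\]
\item $G$ is wild at a funnel if a neighborhood of it has a conformal minimal immersion with Gauss map $G$ which is complete at that end.
\end{enumerate}
\end{theorem}

For $n=3$ the integral in (ii) is twice the Ahlfors--Shimizu characteristic of $G\circ\psi$. When $M$ has finite topology we get a statement about a single immersion.

\begin{corollary}\label{co:finite}
Let $M$ have finite topology and let $G:M\to\Q$ be full and holomorphic.
\begin{enumerate}[{\rm (a)}]
\item Suppose that $M$ has a funnel. Then $G$ is the Gauss map of a complete immersion if and only if it is wild at every funnel. In that case the flux can be prescribed.
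\item Suppose that all ends are punctures. If $\int^\infty|z|^{-1/2}d\mu=\infty$ at one of them, then $G$ is the Gauss map of complete immersions of every flux. Otherwise the differentials of any two complete immersions with Gauss map $G$ differ by a meromorphic function on the compactification of $M$. In particular, there are at most countably many such differentials up to constant factors.
\end{enumerate}
\end{corollary}

So in case (a) the Gauss maps of complete minimal surfaces and of complete null curves are the same. Whether this is so in general was asked in \cite[Section 1]{ALa}. Alarc\'on, Fern\'andez, and L\'opez \cite{AFeL} showed that two omitted values are possible on every open Riemann surface. In case (a) we reach Fujimoto's bound.

\begin{corollary}\label{co:four}
If $M$ has finite topology and at least one funnel, then for any four points of the sphere and any $F\in H^1(M,\R^3)$ there is a complete nonflat conformal minimal immersion $M\to\R^3$ with flux $F$ whose Gauss map omits these points.
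\end{corollary}

We do not decide the existence of a complete immersion with {\em one} given flux when $G$ is tame at a non-annular end. Such immersions can exist. Riemann's minimal examples are defined on $\C^*$ minus a discrete set and have $\mu(\{1<|z|<r\})=O(\log r)$, so their Gauss maps are tame at the limit ends by Proposition \ref{pr:puncture}.

\subsection*{Organization of the paper}
Theorem \ref{th:tests} is proved in Section \ref{sec:ends}. The two steps of the construction occupy Sections \ref{sec:attach} and \ref{sec:complete}. In Section \ref{sec:proofs} we establish the obstruction at a tame end and finish the proofs of the remaining results.

\section{Tame and wild ends}\label{sec:ends}

\subsection{Preliminaries}
Fix a full holomorphic map $G:M\to\Q$. A {\em lift} over an open set is a $\C^n$-valued holomorphic $1$-form $\Phi=(\phi_1,\dots,\phi_n)$ without zeros such that $[\Phi]=G$. Two lifts differ by a factor in $\Oscr^*$, the holomorphic functions without zeros. We write $|\Phi|^2=\frac12\sum|\phi_j|^2$, so that $2\pi\mu=\Delta\log|\Phi/dz|\,dx\,dy$ in any coordinate. If $\int_\gamma\Phi=iF(\gamma)$ for all loops $\gamma$, then $u=\Re\int\Phi$ is a conformal minimal immersion with Gauss map $G$, flux $F$, and line element $|\Phi|$. Note that $|F(\gamma)|\le\length_u(\gamma)$.

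A {\em disc} is a closed Jordan domain. A compact set is {\em Runge} if its complement has no relatively compact component. We write $g_W$ and $\hm_W$ for the Green function and the harmonic measure of a domain $W$. The letters $c,C$ denote positive constants. We use four classical facts; see \cite{GM} for the theorems of Beurling and Koebe.

\begin{enumerate}[{\rm (F1)}]
\item (Beurling.) Let $W\subset\{|z-x|<R\}$ be a domain containing $x$ whose complement contains a continuum meeting both $\{|z-x|\le r\}$ and $\{|z-x|=R\}$. Then $\hm_W(x,\{|z-x|=R\})\le C(r/R)^{1/2}$.
\item If $W\subsetneq\C$ is simply connected, then $g_W(y,y')\le2\big(\dist(y,bW)/|y-y'|\big)^{1/2}$. Indeed, Koebe's theorems give $|y-y'|\le \dist(y,bW)/\sinh^2(g_W(y,y')/2)$.
\item (Osserman; cf.\ \cite[Lemma 8.5]{Osserman}.) If $v$ is harmonic on such a domain $W$, then the distance from $q$ to $bW$ in the metric $e^v|dz|$ is at most $4e^{v(q)}\dist(q,bW)$. Indeed, the local inverse of $\int_q e^{v+iv^*}dz$ extends to the disc whose radius is that distance, and the theorems of Schwarz and Koebe apply to it.
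\item A compact piece $\Sigma$ of a minimal surface $u$ with outer conormal $\nu$ satisfies $2\,{\rm Area}(\Sigma)=\int_{b\Sigma}\langle u-x_0,\nu\rangle$ for every $x_0\in\R^n$. Consequently, a compact intrinsic ball of radius $s$ has area at least $\pi s^2$.
\end{enumerate}

Fix a lift $\Phi$ over $M$, and let $d_v$ be the distance of the metric $e^v|\Phi|$. For a domain $U\subset M$ and $p\in U$ put
\[
L_U(p)=\sup\, e^{-v(p)}d_v(p,bD),
\]
where $D\subset U$ is a disc with $p\in\mathring D$ and $v$ is harmonic on $M$. By Runge's theorem the supremum is the same if $D$ is any simply connected domain and $v$ is harmonic only on $D$. It depends on $\Phi$ only through $|\Phi(p)|$.

\begin{lemma}\label{le:L}
$G$ is tame at an end if and only if $L_U$ is locally bounded on $U$ for some neighborhood $U$ of the end.
\end{lemma}

\begin{proof}
The immersions in Definition \ref{def:tame} induce exactly the metrics $e^v|\Phi|$, whose curvature is $e^{-2v}K_\Phi$. So tameness means that $|K_\Phi|L_U^2$ is locally bounded. The zeros of $K_\Phi$ are the critical points of $G$, and they are isolated. Let $\Delta\subset U$ be a coordinate disc centred at one of them and containing no other. Suppose that $q_j$ tends to the centre, $v_j(q_j)=0$, and $d_{v_j}(q_j,bD_j)\to\infty$. By (F3) there are paths of bounded length from $q_j$ to $b\Delta$. They cross $\Delta\setminus\frac12\Delta$, so they contain points $q_j'$ of this annulus with $v_j(q'_j)\le C$. Then $L_U(q_j')\to\infty$, and $|K_\Phi|L_U^2$ is not locally bounded.
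\end{proof}

\subsection{A lower bound for $L_U$}
The next lemma adapts Beurling's boundary value problem for conformal maps \cite{Beurling}.

\begin{lemma}\label{le:Beurling}
Let $D\subset M$ be a disc with real analytic boundary and $p\in\mathring D$. There is a continuous function $v$ on $D$, harmonic in $\mathring D$, such that $1\le d_v(p,\cdot)\le3$ on $bD$. Here distances are measured within $D$.
\end{lemma}

\begin{proof}
Identify $(D,p)$ with $(\overline\D,0)$ and put $\omega=|\Phi/dz|$. Choose $B>0$ with $e^{-B}\omega\le1/10$, and let $N>0$. Take a continuous $\chi:\R\to[-B,N]$ equal to $N$ on $(-\infty,1]$ and to $-B$ on $[2,\infty)$. We identify harmonic functions with their boundary values. The map $v\mapsto\chi(d_v(0,\cdot))$ is a continuous self-map of the set of continuous functions $b\D\to[-B,N]$, and its image is equicontinuous. By Schauder's theorem it has a fixed point $v$. Put $r=d_v(0,\cdot)$.

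On $b\D\cap\{r>2\}$ we have $v=-B$, so this set has length less than $1$. It is not the whole circle, for then $v\equiv-B$ and $r\le1/10$. Hence $r\le3$ on $b\D$.

Suppose that $R=\min_{b\D}r<1$ is attained at $\zeta$, so that $v(\zeta)=N$. The constants below do not depend on $N$. Since $v\ge-B$, the curvature is at least $-C$, and $r\ge2r_0>0$ on $\{|z|\ge1/2\}$. By Laplacian comparison, $e^{-\kappa r}-e^{-\kappa R}$ is subharmonic on $\{r_0<r<R\}$ for some constant $\kappa>0$. By the maximum principle it is at most $\log(1/|z|)/\log2$ there. Thus $R-r(z)\le C\log(1/|z|)$. As $z\to\zeta$ along a shortest path from $0$, we have $R-r(z)\ge(1-o(1))e^N\omega(\zeta)|z-\zeta|$. So $e^N\le C$, which is false for large $N$.
\end{proof}

Let $\psi:\Pi\to U$ be a conformal embedding of a simply connected domain $\Pi\subsetneq\C$, and let $\Delta\Subset\Pi$ be a smoothly bounded domain containing a point $p$. Then
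\begin{equation}\label{eq:lower}
\log L_U(\psi(p))\ge\int_\Delta g_\Delta(p,\cdot)\,d(\psi^*\mu)+\int_{b\Delta}\log\dist(\cdot,b\Pi)\,d\hm_\Delta(p,\cdot)+\log\Big|\frac{\psi^*\Phi}{dz}(p)\Big|-C
\end{equation}
with $C$ depending only on $n$. To see this, apply Lemma \ref{le:Beurling} to the image of an analytic disc $\Pi'\subset\Pi$ containing $\overline\Delta$. The corresponding minimal immersion has its image in a ball of radius $3$. Hence $e^v|\psi^*\Phi/dz|\le C/\dist(\cdot,b\Pi')$ by the gradient estimate for harmonic maps. The Poisson--Jensen formula on $\Delta$ now bounds $v(\psi(p))$ from above. Since $L_U\ge e^{-v}$ at $\psi(p)$, we obtain \eqref{eq:lower} by letting $\Pi'$ exhaust $\Pi$.

\subsection{Punctures and funnels}

\begin{proposition}\label{pr:puncture}
Suppose that $G$ is defined near $\{1\le|z|<\infty\}$ and that $\int_U|z|^{-1/2}d\mu<\infty$, where $U=\{|z|>1\}$. Then:
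\begin{enumerate}[{\rm (i)}]
\item $L_U$ is locally bounded.
\item Some lift over $U$ defines a metric which is complete at $\infty$.
\item If two conformal minimal immersions of $U$ with Gauss map $G$ are complete at $\infty$, then the quotient of their differentials is meromorphic at $\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $P(z)=\int_U\log|1-z/y|\,d\mu(y)$. Every lift $\Phi'$ over an open subset of $U$ satisfies $\log|\Phi'/dz|=P+v'$ with $v'$ harmonic.

(i) Let $D\subset U$ be a disc, $q\in\mathring D$, and let $H\ge P$ be the harmonic extension of $P|_{bD}$ to $D$. By (F1), $\hm_D(q,\{|z|>R\})\le C(|q|/R)^{1/2}$ for all $R>0$. Therefore
\[
H(q)\le\int_U\int_0^\infty\frac{C(|q|/R)^{1/2}}{R+|y|}\,dR\,d\mu(y)\le C|q|^{1/2}.
\]
By (F3) applied to $H+v'$, the metric $|\Phi'|$ satisfies
\begin{equation}\label{eq:punct}
\dist(q,bD)\le\exp\big(C|q|^{1/2}+v'(q)\big).
\end{equation}
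Since $P$ is continuous, this proves (i).

(ii) For a lift over $U$, write $v'=\Re w+\alpha\log|z|$ with $w\in\Oscr(U)$. After multiplying $\Phi'$ by $z^me^{-w}$ for a large $m$, we have $v'\ge0$. Moreover, $P(z)\ge P_*(|z|)$, where $P_*(r)=\int_U\log\big|1-r/|y|\big|\,d\mu(y)$. We use the computation behind the $\cos\pi\rho$ theorem \cite[Chapter 6]{Hayman}. The function $r^{-3/2}\log|1-r|$ is negative on $(0,2)$, positive on $(2,\infty)$, and has integral zero. Hence $\int_R^\infty P_*(r)r^{-3/2}dr\ge0$ for all $R>0$. Since $e^x\ge1+x$, it follows that
\[
\int_R^\infty e^{P_*}dr\ge R^{3/2}\int_R^\infty e^{P_*}r^{-3/2}dr\ge2R\quad\text{for all }R>0.
\]
So the integral diverges and the metric is complete at $\infty$.

(iii) Let $u$ be complete at $\infty$. We claim that its injectivity radius is bounded below near $\infty$. Otherwise there are simple geodesic loops $\gamma_j\to\infty$ whose lengths tend to $0$. They are not contractible, because $K_u\le0$, so they are homotopic to the core circle. The flux along that circle therefore vanishes. So in (F4) we may use a different point $x_0$ on each boundary loop, and the annulus between $\gamma_1$ and $\gamma_j$ has bounded area. This is impossible, since the end contains infinitely many disjoint unit balls.

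We can thus apply \eqref{eq:punct} to $\Phi'=2\partial u$ and intrinsic balls of a fixed radius. This gives $v'\ge-C|z|^{1/2}$ near $\infty$. The Laurent series of $w$ then has no positive powers, so $v'=O(\log|z|)$. Assertion (iii) follows.
\end{proof}

\begin{proposition}\label{pr:funnel}
Let $u$ be a conformal minimal immersion of $\{r_0\le|z|<1\}$ with Gauss map $G$ which is complete at $|z|=1$. Then $L_U$ is not locally bounded on $U=\{r_0<|z|<1\}$.
\end{proposition}

\begin{proof}
We may use $\Phi=2\partial u$ as the reference lift. For large $T$, take the set of points of $U$ at distance less than $T$ from the inner circle, and add the compact components of its complement. The result is an annulus $U_T$, on which $|u|\le T+C$ by the maximum principle. Let $\phi_T:\{r_0<|w|<R_T\}\to U_T$ be the conformal map fixing $r_0$. As $T\to\infty$ we have $R_T\to1$ and $\phi_T\to{\rm Id}$. For a small fixed $\kappa>0$, the maps $\psi_T(\zeta)=\phi_T(R_Te^{i\kappa\zeta})$ embed $H=\{|\zeta|<2,\ \Im\zeta>0\}$ in $U$ and converge to an embedding $\psi_\infty$. We pull back $u$ and its metric to $H$ by $\psi_T$.

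Let $\gamma$ be an arc in $\{|\zeta|\le1\}\cap H$ whose Euclidean diameter is comparable to a number $y\le1$, and on which $\Im\zeta$ is comparable to $y$. We claim that its intrinsic length $\ell$ satisfies
\begin{equation}\label{eq:remez}
\ell\ge T^{-C/y}.
\end{equation}
We may assume $\ell\le1$. Choose a component $u_k$ with $du_k\ne0$ at $\psi_\infty(i)$. Let $f$ be holomorphic on $H$ with $\Re f=u_k\circ\psi_T$, take $\zeta_0\in\gamma$, and put $E=e^{(f-f(\zeta_0))/T}-1$. Then $|E|\le C$ on $H$, $|E|\le\ell$ on $\gamma$, and $|E'(i)|\ge c/T$. Seen from a fixed neighborhood of $i$, the arc $\gamma$ has harmonic measure at least $cy$. The two constants theorem gives $c/T\le C\ell^{cy}$, and \eqref{eq:remez} follows.

The function $\xi=(1+\zeta)/(1-\zeta)$ maps $D=\{|\zeta|<1\}\cap H$ onto the first quadrant, and the diameter onto $\R_+$. Put
\[
V=\Im(\xi^2-\xi^{-2})=(|\xi|^2+|\xi|^{-2})\sin(2\arg\xi)>0,\qquad v=(BV-1)\log T.
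\]
On $\{\pi/6\le\arg\xi\le\pi/3\}$ we have $V\ge c/(\Im\zeta)^2$. Every path crossing this region contains an arc $\gamma$ as above. By \eqref{eq:remez}, if $B$ is a large constant, every crossing has length at least $1$ for $e^v|\Phi|$.

Fix $p\in D$ with $|\xi(p)|=1$ and $\arg\xi(p)<\pi/6$ so small that $BV(p)\le1/2$. A divergent path in $D$ from $p$ either crosses the above region or tends to the diameter. In the latter case its image reaches the outer boundary of $U_T$, so its length for $e^v|\Phi|$ is at least $(T-C)/T$. Since $v(p)\le-\frac12\log T$, we get $L_U(\psi_T(p))\ge\sqrt T/2$. Finally, $\psi_T(p)\to\psi_\infty(p)\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tests}]
We use Lemma \ref{le:L}. Assertion (iii) is Proposition \ref{pr:funnel}, and (ii) is \eqref{eq:lower} with $\Pi=\D$ and $\Delta=r\D$. If the integral in (i) converges, then $G$ is tame by Proposition \ref{pr:puncture}. Suppose that it diverges. After rotating and rescaling $z$, it diverges on $\{|\arg z|\le\pi/4\}$, and a given neighborhood $U$ contains $\{|z|>1\}$. Apply \eqref{eq:lower} with $\Pi=\{\Re t>1\}$, $\psi(t)=t^2$, $p=3$, and domains $\Delta$ exhausting $\{\Re t>2\}$. The Green function of this half-plane is at least $c/|t|$ for large $t$ with $|\arg t|\le\pi/8$. Hence $L_U(\psi(3))=\infty$.
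\end{proof}

\section{Attaching a disc at a wild end}\label{sec:attach}

\noindent
This section contains the first step of the construction.

\begin{proposition}\label{pr:attach}
Let $Z\subset M$ be a closed set, and let $z$ be a holomorphic coordinate centred at $\zeta\in Z$ in which $Z=\{\Re z\le0\}$. Suppose that the component of $M\setminus Z$ adjacent to $\zeta$ contains the closure of a domain $U$ on which $L_U$ is not locally bounded. Then there is $\rho>0$, as small as desired, such that for arbitrarily large $A$ there are a disc $D\subset M$ and a harmonic function $v$ on $\mathring D$ with these properties.
\begin{enumerate}[{\rm (i)}]
\item $D$ contains $\Delta=\{|z|\le\rho,\ \Re z\ge0\}$, and $D\cap Z$ is the diameter of $\Delta$.
\item $v<0$ in $\mathring\Delta$, $v$ vanishes on the diameter, and $\partial v/\partial(\Re z)=-A$ at $\zeta$.
\item Every path in $D$ from the point $z_0=\rho/2$ to $bD$ has length at least $A^{-6}$ for the metric $e^v|\Phi|$.
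\end{enumerate}
\end{proposition}

We need a variant of a lemma of Lewis, Rossi, and Weitsman \cite{LRW}.

\begin{lemma}\label{le:descent}
There are absolute constants $\epsilon_0,C_0>0$ with the following property. Let $v$ be harmonic near $\{|z-x|\le\delta\}$, let $b>0$, and suppose that $v\ge v(x)+b$ somewhere in $\{|z-x|\le\epsilon_0\delta\}$. Then $x$ is joined to a point where $v=v(x)-b$ by an arc in $\{|z-x|\le\delta\}$ of length at most $C_0\delta$ on which $v\le v(x)+b$.
\end{lemma}

\begin{proof}
Assume $x=0$, $v(0)=0$, and $b=\delta=1$. Let $W$ be the component of $\D\cap\{|v|<1\}$ containing $0$. By the maximum principle $W$ is simply connected, and $\{v\ge1\}$ contains a continuum from $\{|z|\le\epsilon_0\}$ to $b\D$. By (F1), $\hm_W(0,b\D)\le1/4$ if $\epsilon_0$ is small. As $v(0)=0$, the set $\{v=-1\}$ then has harmonic measure at least $1/4$. A Riemann map $(\D,0)\to(W,0)$ has Dirichlet integral at most $\pi$, so the mean length of the images of the radii is bounded by an absolute constant. Hence one of these images has length at most $C_0$ and ends on $\{v=-1\}$.
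\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:attach}]
There are discs $D_j\subset U$, harmonic functions $v_j$ on $M$, and points $q_j\in\mathring D_j$ converging to $q\in U$ such that
\[
d_j(q_j,bD_j)\ge1,\qquad v_j(q_j)\to-\infty,\qquad\text{where }d_j=d_{v_j}.
\]
By thickening an arc from $\zeta$ to $q$ we obtain a disc $E$ with $q\in\mathring E$, and a holomorphic coordinate $\xi$ near $E$ centred at $\zeta$, such that $E=\{|\xi|\le1,\ \Re\xi\ge0\}$ and $E\cap Z$ is the diameter. We identify points of $E$ with their coordinates. Fix $\eta\in(0,1/20)$ with $\Re\xi>\eta$ on $U\cap E$. From now on $j$ is large and constants are independent of $j$.

\smallskip
\noindent{\em Step 1: a point near which $v_j$ is almost linear.}
Put $\Theta(y)=-v_j(y)(1-|y|)^2$ on $E$. Starting from $q_j$, move from a point $y$ to a point $y'\in E$ as long as one can be found with $d_j(y,y')\le e^{v_j(y)/2}$ and $\Theta(y')\ge\Theta(y)+1$. Since $\Theta$ is bounded, the process stops at a point $x$. Since $-v_j(y)\ge\Theta(y)$ at each stage and $\Theta(q_j)\to\infty$, the total distance travelled tends to $0$. Put
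\[
a=-v_j(x),\qquad s=1-|x|,\qquad B=\{y:d_j(x,y)\le e^{-a/2}\}.
\]
Then $as^2\to\infty$, $d_j(x,bD_j)\ge1/2$, and $B\subset\mathring D_j$. In particular, $\Re x>\eta$. Since no further move is possible,
\begin{equation}\label{eq:max}
-v_j(y)\le(1+o(1))\,\frac{as^2}{(1-|y|)^2}\qquad\text{for }y\in B\cap\mathring E.
\end{equation}

Apply Lemma \ref{le:descent} with $b=a/4$ and $\delta=\eta s$. The arc in its conclusion would lie in $B$ and end at a point where $-v_j=5a/4$, contradicting \eqref{eq:max}. So $v_j<-3a/4$ on $\{|\xi-x|\le\epsilon_0\eta s\}$, and this disc lies in $B$.

Write $\xi=x+s\tau x/|x|$, so that $(1-|\xi|)/s=1-\Re\tau+O(|\tau|^2)$. Along a subsequence, the functions $-v_j/a$ converge on $\{|\tau|<\epsilon_0\eta\}$ to a harmonic function. It equals $1$ at $0$ and is at most $1+2\Re\tau+O(|\tau|^2)$ by \eqref{eq:max}. Its differential at $0$ is therefore $2\Re\,d\tau$. Define a holomorphic function $t$ near $x$ by
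\[
t(x)=0,\qquad v_j=-a(1+2\Re t).
\]
Then $t$ converges to a function of the form $\tau+O(\tau^2)$. Fix a small number $\sigma\in(0,\eta/4)$. Then $t$ is a coordinate on a disc $P=\{|t|\le20\sigma\}\subset B\cap E$, with $dt/d\tau$ close to $1$. Moreover, the circle $|\xi|=|x|-2\sigma s$ meets $P$ in an almost vertical arc contained in $\{-3\sigma<\Re t<-\sigma\}$.

Let $E'=\{|\xi|<|x|-2\sigma s,\ \Re\xi>0\}$ and $r=e^{-a(1-\sigma/2)}$. We claim that
\begin{equation}\label{eq:far}
d_j(x,\,bD_j\cup\overline{E'})\ge r.
\end{equation}
A path from $x$ of length less than $r$ stays in $B$. To reach $\overline{E'}$ it must cross the part of $E$ where $|x|-2\sigma s\le|\xi|\le|x|-\sigma s$. There \eqref{eq:max} gives $v_j\ge-a(1-\sigma)$ along the path. So the crossing has length at least $cs\,e^{-a(1-\sigma)}$, which exceeds $r$ because $s\ge a^{-1/2}$.

\smallskip
\noindent{\em Step 2: the new domain and the new function.}
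The set $O=E'\cup\{|t|<10\sigma,\ \Re t<0\}$ is a Jordan domain in $E$. Let $Q$ be the component of $\mathring D_j\setminus\overline O$ containing $\{|t|<10\sigma,\ \Re t>0\}$. It is simply connected, because $\overline O$ is connected and not contained in $D_j$. For a small $\epsilon>0$ let $I=\{\Re t=0,\ |t|<\epsilon\}$. Then
\[
W=O\cup I\cup Q
\]
is a simply connected domain disjoint from $Z$. Let $v_0=0$ on $O\cup I$ and $v_0=v_j+a$ on $Q$. Near $I$ we have $v_0=-2a\max(\Re t,0)$. Hence
\[
v=v_0-\Gamma,\qquad\Gamma(y)=\frac a\pi\int_Ig_W(y,y')\,|dt(y')|,
\]
is harmonic on $W$.

For $y\in E$ let $\delta(y)$ be the Euclidean distance from $y$ to $bO\setminus I$ in the coordinate $\xi$. We have
\begin{equation}\label{eq:Gamma}
\Gamma(y)\le Ca\big(\epsilon\,\delta(y)/s\big)^{1/2}\qquad\text{for }y\in W\cap(O\cup P),
\end{equation}
with $C$ independent of $\epsilon$. Indeed, fix a lift of $E$ to the universal cover of $M$, which is a plane domain. On it the planar coordinate is bi-Lipschitz to $\xi$. Lift $D_j$ so that the two lifts agree over $P$. This lifts $W$, and \eqref{eq:Gamma} follows by integrating (F2) over $I$.

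In particular, $\Gamma\le Ca\epsilon$ on $I$, and hence on $W$ by the maximum principle for potentials. We fix $\epsilon$, independent of $j$, so that
\begin{equation}\label{eq:Gamma2}
0\le\Gamma\le\sigma a/4\quad\text{on }W.
\end{equation}

Fix a small $\rho$ such that $E'$ contains $\{|z|<2\rho,\ \Re z>0\}$ for all $j$. There $v=-\Gamma$ is negative, and it vanishes on the diameter. Since $W\supset\{|t|<\epsilon\}$, we have $\Gamma\ge ca$ at $t=-\epsilon/4$. By Harnack's inequality the same holds at $t=-5\sigma$. This point lies in $E'$, at distance at least $cs$ from $bE'$. Harnack's inequality in $E'$ and Hopf's lemma now give
\begin{equation}\label{eq:A}
A:=-\frac{\partial v}{\partial(\Re z)}(\zeta)\ge c\,\Gamma(z_0)\ge cas\ge c\sqrt a.
\end{equation}
So $A\to\infty$ as $j\to\infty$.

\smallskip
\noindent{\em Step 3: lengths.}
We show that a divergent path $\gamma$ in $W$ from $z_0$ has length at least $csa^{-2}$ for $e^v|\Phi|$. At points of $W\cap(O\cup P)$ with $\delta\le sa^{-2}$ we have $v_0\ge-1$, and $\Gamma\le C$ by \eqref{eq:Gamma}. So $v\ge-C$ there. Suppose that $\gamma$ contains a point of $O\cup\{|t|\le15\sigma\}$ with $\delta\le sa^{-2}/2$. Just before that point it travels a Euclidean distance $sa^{-2}/2$ in the region where $v\ge-C$, and we are done.

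Otherwise $\gamma$ has a last point $y$ on $I$. After $y$ it stays in $Q$ and accumulates on $bD_j\cup\overline{E'}$. Since $d_j(x,y)\le Ce^{-a}$, this tail has $d_j$-length at least $r/2$ by \eqref{eq:far}. By \eqref{eq:Gamma2}, its length for $e^v|\Phi|$ is at least $e^{a-\sigma a/4}r/2\ge1$. This proves the assertion.

By \eqref{eq:A}, $sa^{-2}\ge a^{-5/2}\ge cA^{-5}$. So the closed ball of radius $A^{-6}$ about $z_0$ for $e^v|\Phi|$ is compact in $W$. It remains to choose a disc $D$, contained in the union of $W$ and the diameter of $\Delta$, which contains $\Delta$ and has this ball in its interior.
\end{proof}

\section{Construction of complete immersions}\label{sec:complete}

\noindent
Throughout this section $S$ is a set of punctures of $M$, possibly empty, and $M'=M\cup S$ is the Riemann surface obtained by filling them in. We assume that $M$ has an end not in $S$, so that $M'$ is open, and that {\em $G$ is wild at every end not in $S$}.

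\subsection{Increasing the distance to the boundary}

\begin{proposition}\label{pr:wall}
Let $\Phi$ be a lift over $M$, and let $\Omega\subset M'$ be a connected Runge compact domain whose boundary is real analytic and lies in $M$. Let $K\subset\mathring\Omega$ be compact, let $Y\subset M\setminus\Omega$ be a nonempty finite union of disjoint discs, and let $0<\epsilon<1<T$. Then there are a domain $\Omega'\subset M'\setminus Y$ and a harmonic function $V$ on $\Omega'$ such that:
\begin{enumerate}[{\rm (i)}]
\item $\Omega'$ is relatively compact in $M'$, and is obtained from $\mathring\Omega$ by attaching finitely many disjoint open discs of $M$, each along one arc of $b\Omega$.
\item $|V|<\epsilon$ on $K$.
\item Every path in $\Omega'\setminus S$ which starts in $K$ and is divergent in $\Omega'$ has length at least $T$ for $e^V|\Phi|$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Ahlfors \cite{Ahlfors} there is a nonconstant holomorphic function $f$ near $\Omega$ with $|f|=1$ on $b\Omega$. Fix a neighborhood $\mathcal N\subset M$ of $b\Omega$ on which $|df|\le C_1|\Phi|$. For an integer $k$ put
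\[
\Psi=k\,\frac{1+f^k}{1-f^k},\qquad m(w)=-\Re w+10\log|w+1|.
\]
Then $\Re\Psi>0$ in $\mathring\Omega$. On $b\Omega$ the function $\Psi$ has simple poles $\zeta_1,\dots,\zeta_l$ and is otherwise imaginary. Fix $k>3$ so large that $|m(\Psi)-m(k)|<\epsilon/2$ on $K$, that $\Re\Psi>2$ on $K\cup(\Omega\setminus\mathcal N)$, and that
\begin{equation}\label{eq:k}
e^{-m(k)}\ge80\,C_1k^2T.
\end{equation}
Since $d\Psi=\frac12f^{k-1}(\Psi+k)^2df$, we have
\begin{equation}\label{eq:dPsi}
|d\Psi|\le C_1k^2|\Psi+1|^2|\Phi|\quad\text{on }\Omega\cap\mathcal N.
\end{equation}

\smallskip
\noindent{\em Step 1: the domain.}
We treat the poles one after another. Near $\zeta_i$ the function $z=-1/\Psi$ is a coordinate in which $\Omega=\{\Re z\le0\}$. Apply Proposition \ref{pr:attach} to $Z=(\Omega\setminus S)\cup Y\cup D_1\cup\dots\cup D_{i-1}$, where the $D_j$ are the discs already chosen. This is possible because $\Omega$ is Runge and the discs do not disconnect any component of $M'\setminus\Omega$. We obtain a small $\rho_i$. We then choose a small $\delta_i$, and finally a large $A_i$ together with $D_i$ and $v_i$. The requirements on $\delta_i$ and $A_i$ made below do not depend on later choices. We drop the index $i$ when working near one pole.

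By reflection, $v=-A\,\Re t$ near $\zeta$, where $t$ is holomorphic on $\{|z|<\rho\}$, $t(0)=0$, $t'(0)=1$, and $\Re t$ has the sign of $\Re z$. By Harnack's inequality such functions $t$ form a compact family. Hence, uniformly in $A$, $t$ is a coordinate near $\zeta$, and $b=-1/t-\Psi$ is holomorphic and bounded near $\zeta$. Moreover, $\Re b=0$ where $\Re t=0$. Since $|dz|=|df|/2$ at $\zeta$, we have $|dt|\le C_1|\Phi|$ on $\{|t|\le2\delta\}$ for small $\delta$. Put
\[
I=\{\Re t=0,\ |t|<2A^{-1/2}\},\qquad\Omega'=\mathring\Omega\cup\bigcup_i(I_i\cup\mathring D_i).
\]
This gives (i). We call $\Re t<0$ the left side and $\Re t>0$ the right side.

\smallskip
\noindent{\em Step 2: the function.}
The map $w\mapsto w/A-1/w$ takes $\{\Re w>0\}$ conformally onto the plane slit along $\{iy:|y|\ge2A^{-1/2}\}$. Let $J(t)$ be its inverse. On the annulus $\delta/2\le|t|\le3\delta$ we have, with derivatives, as $A\to\infty$,
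\begin{equation}\label{eq:J}
J=-1/t+o(1)\ \text{ on the left},\qquad J=At+1/t+o(1)\ \text{ on the right}.
\end{equation}
Let $\chi$ be a smooth cutoff function of $|t|/\delta$, equal to $1$ for $|t|\le\delta$ and to $0$ for $|t|\ge2\delta$. On
\[
\Omega_0=\mathring\Omega\cup\bigcup_i\big(\Omega'\cap\{|t_i|<2\delta_i\}\big)
\]
we define a smooth function $W$ with $\Re W>0$ as follows. Where $|t|<2\delta$, let $W=\chi J+(1-\chi)\Psi$ on the left, and $W=J$ on the right and on $I$. Elsewhere let $W=\Psi$. Put
\[
V_0=\begin{cases}m(W)-m(k)&\text{on }\mathring\Omega\cup\bigcup_iI_i,\\
\chi\,(m(J)-m(k))+(1-\chi)(v+10\log A)&\text{on each }\mathring D_i.\end{cases}
\]
This function is harmonic outside the half-annuli $\delta\le|t|\le2\delta$.

On the left half-annulus, $J-\Psi=b+o(1)$, $\Re b=O(\delta)$, and $|\Psi|\asymp1/\delta$. So $m(W)-m(\Psi)$ is $O(\delta)$, and its second derivatives are $O(1/\delta)$, with constants independent of $\delta$ and of large $A$. Thus $|\Delta V_0|\le C/\delta$ there. On the right half-annulus, \eqref{eq:J} shows that $m(J)-v-10\log A$ is bounded with its derivatives, independently of $A$. So $\Delta V_0$ is bounded there as well. Define the harmonic function
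\[
V=V_0+\frac1{2\pi}\int_{\Omega'}g_{\Omega'}(\cdot,y)\,\Delta V_0(y)=V_0+\sum_i(\Gamma_i^-+\Gamma_i^+),
\]
where $\Gamma_i^-$ and $\Gamma_i^+$ are the contributions of the left and right half-annuli at $\zeta_i$.

Since $g_{\Omega'}\le g_{M'\setminus Y}$, we have $|\Gamma_i^-|\le C\delta_i\log(1/\delta_i)$. We choose $\delta_i$ so that this is less than $\epsilon/4l$. For the same reason, $|\Gamma_i^+|$ is bounded independently of $A_i$. In the left half-disc $|t|<\delta$, the function $\Gamma^+_i$ is harmonic and vanishes on the diameter outside $I$. Seen from the left semicircle $|t|=A^{-1/4}$, the harmonic measure of $I$ and of $\{|t|=\delta\}$ tends to $0$ as $A\to\infty$. By the maximum principle, for large $A_i$,
\[
|\Gamma_i^+|<\epsilon/4l\quad\text{outside }D_i\cup\{|t_i|<A_i^{-1/4}\}.
\]
This proves (ii). On the part of the excluded set lying in $\Omega_0$ we have $|W|\ge A^{1/4}/2$, so $\log|W+1|$ exceeds any quantity bounded independently of $A$. Hence
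\begin{align}
V&\ge m(W)-m(k)-1-\log|W+1|&&\text{on }\Omega_0,\label{eq:V1}\\
V&\ge v+10\log A-C&&\text{on }\mathring D\setminus\{|t|<\delta/2\},\label{eq:V2}
\end{align}
where $C$ is independent of $A$.

\smallskip
\noindent{\em Step 3: lengths.}
Suppose that $\Re J\ge1/2$. Then $|J^2+A|\ge A/2$ if $|J|^2\le A/2$. Otherwise $|J^2+A|\ge\sqrt A/2\ge A/(3|J|)$. In both cases
\[
\Big|\frac{dt}{dJ}\Big|=\frac{|J^2+A|}{A|J|^2}\ge\frac1{3|J+1|^3}.
\]
On the left half-annulus, $|dW|\le2|d\Psi|$ and $W/\Psi$ is close to $1$, for small $\delta$. With \eqref{eq:dPsi} this yields $|dW|\le3C_1k^2|W+1|^3|\Phi|$ wherever $1/2\le\Re W\le3/2$. By \eqref{eq:k} and \eqref{eq:V1},
\begin{equation}\label{eq:layer}
e^V|\Phi|\ge2T\,|dW|\quad\text{on }\{1/2\le\Re W\le3/2\}\subset\Omega_0.
\end{equation}

Suppose that a path $\gamma$ as in (iii) has length less than $T$. Let $R=\mathring\Omega\cup\bigcup_i(\Omega'\cap\{|t_i|\le\delta_i\})$. Its boundary in $\Omega'$ consists of the right semicircles $|t|=\delta$. We make two observations.

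First, $\gamma$ contains no point of $R$ with $\Re W=1$. If we follow $\gamma$ backwards from such a point, then $W$ changes by $1/2$ before $\gamma$ reaches $K$ or leaves $\Omega_0$. By \eqref{eq:layer} this takes length at least $T$.

Second, $v<-8\log A$ at every point of $\gamma$ on a right semicircle $|t|=\delta$. Otherwise \eqref{eq:V2} gives $V\ge2\log A-C$ on the right side within $t$-distance $1/A$ of that point. Reaching it would take length at least $cA>T$.

By the second observation and \eqref{eq:J}, $\Re W>1$ whenever $\gamma$ enters $R$. By the first, $\Re W>1$ on $\gamma\cap R$. Since $R\cap\{\Re W\ge1\}$ is compact in $\Omega'$, the path has a last point $y$ in $R$, after which it diverges in one of the discs $D$. By \eqref{eq:V2}, this tail has length at most $CTA^{-10}$ for $e^v|\Phi|$. Join $y$ to $z_0$, first along the semicircle to $t=\delta$ and then by a segment. On this curve $v\le-8\log A$. We obtain a path from $z_0$ to $bD$ of length at most $CA^{-8}$ for $e^v|\Phi|$. For large $A$ this contradicts Proposition \ref{pr:attach}(iii).
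\end{proof}

\subsection{The period problem}
Fix $F\in H^1(M,\R^n)$ and a lift $\Phi$ over $M$ satisfying the following condition.
\begin{enumerate}
\item[(N)] For each $s\in S$ and $\lambda\in\C^n\setminus\{0\}$, the form $\lambda\cdot\Phi$ has an essential singularity or a pole of order at least $2$ at $s$.
\end{enumerate}
Call a nowhere vanishing function $h$ on a set $K\subset M'$ {\em correct} if $\int_\gamma h\Phi=iF(\gamma)$ for all loops $\gamma\subset K\setminus S$. For $S=\varnothing$ the next lemma is contained in \cite[Lemma 3.2 and Theorem 4.1]{AFL}, and we follow the method of that paper. The lemma does not use wildness.

\begin{lemma}\label{le:periods}
Let $K\subset M'$ be a connected Runge set, consisting of finitely many disjoint smoothly bounded compact domains and disjoint smooth arcs attached to them transversally. Assume that $S\cap K\subset\mathring K$. Let $h:K\to\C^*$ be continuous, and holomorphic in $\mathring K$. Let $\gamma_1,\dots,\gamma_l$ be a basis of $H_1(K\setminus S,\Z)$.
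\begin{enumerate}[{\rm (i)}]
\item The linear map $\phi\mapsto\big(\int_{\gamma_j}\phi h\Phi\big)_j$ takes $\Oscr(M')$ onto $\C^{nl}$.
\item If $h$ is correct, then it is a uniform limit on $K$ of correct functions in $\Oscr^*(M')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose the basis to consist of the boundaries of small discs about the points of $S\cap K$, and of a homology basis of $K$ avoiding these discs. We arrange that each loop of the latter has an arc meeting no other loop, and that the union of the loops and discs is Runge. Suppose that $\sum_j\int_{\gamma_j}\phi h\,\lambda_j\cdot\Phi=0$ for all $\phi$. By Mergelyan's theorem, $\lambda_j\cdot\Phi$ either vanishes on an arc or extends holomorphically to a point of $S$. So $\lambda_j=0$, by fullness or by (N).

(ii) Write $h=h_0e^w$ on $K$ with $h_0\in\Oscr^*(M')$. By Mergelyan's theorem for $w$, the function $h$ is a limit of functions in $\Oscr^*(M')$. By (i) and the inverse function theorem, these become correct on $K$ after multiplication by $e^\phi$, with $\phi$ small in a fixed finite-dimensional space. They are then correct on any domain which retracts onto $K$ and contains no further point of $S$.

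We can exhaust $M'$ by alternating such thickenings with two operations. The first attaches an arc at both ends. There $h$ extends continuously and without zeros so that $\int h\Phi$ over the arc has any prescribed value, by \cite[Lemma 2.3]{AFL}. The second attaches, by an arc, a small disc about a new point $s\in S$. By (N), the map $\phi\mapsto{\rm Res}_s(\phi\Phi)$ takes the polynomials in a local coordinate which vanish at $s$ onto $\C^n$. So some polynomial $h$ with $h(s)=1$ has the correct period around $s$, and it has no zeros on a small enough disc. In both cases the extension is correct. The lemma follows by induction and passage to the limit.
\end{proof}

\begin{proposition}\label{pr:Baire}
Assume in addition that $|\Phi|$ is complete at every puncture in $S$. Let $\Lscr$ be the space of correct functions in $\Oscr^*(M')$. Then $\Lscr\ne\varnothing$, and $|h\Phi|$ is complete on $M$ for all $h$ in a residual subset of $\Lscr$.
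\end{proposition}

\begin{proof}
The space $\Lscr$ is nonempty by Lemma \ref{le:periods}. It is completely metrizable, being closed in $\Oscr^*(M')$. Fix $p_0\in M$. Let $\Lscr_T$ be the set of $h\in\Lscr$ for which there is a compact set $K'\subset M'$ such that $M\setminus K'$ is at distance greater than $T$ from $p_0$ for $|h\Phi|$. This set is open. If $h\in\Lscr_T$ for all $T\in\mathbb N$, then $|h\Phi|$ is complete. So it suffices to show that $\Lscr_T$ is dense.

Replacing $\Phi$ by $h\Phi$, we need only approximate $1\in\Lscr$ on a large connected Runge compact domain $K\ni p_0$ with smooth boundary in $M$. Enlarge $K$ by collars free of points of $S$ to domains $K\Subset K_1\Subset\Omega$, with $b\Omega$ real analytic. Let $Y\subset M$ consist of one disc in each component of $M'\setminus\Omega$, and let $\Hscr$ be the space of bounded harmonic functions on $M'\setminus Y$.

Every function harmonic near $K_1$ is a uniform limit on $K_1$ of elements of $\Hscr$. Indeed, take a disc $Y_0\subset\mathring Y$. The functions $g_{M'\setminus Y_0}(\cdot,y)$, $y\in\mathring Y\setminus Y_0$, belong to $\Hscr$. A measure on $K_1$ which annihilates them has a Green potential vanishing on an open subset of each component of $M'\setminus(K_1\cup Y_0)$, and hence everywhere off $K_1$. It then annihilates every function harmonic near $K_1$, and the Hahn--Banach theorem applies.

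Harmonic functions near $K_1$ have arbitrary conjugate periods. So some finite-dimensional subspace $\Hscr_1\subset\Hscr$ realizes all conjugate periods on $K_1$. It follows that the elements of $\Hscr$ without such periods approximate the real part of any function in $\Oscr(M')$. By Lemma \ref{le:periods}(i), there is then a finite-dimensional real space $\mathscr F\subset\Oscr(\mathring K_1)$, with $\Re\mathscr F\subset\Hscr$, on which the period map of $\Phi$ on $K\setminus S$ is surjective.

Now apply Proposition \ref{pr:wall} with $K_1$, a small $\epsilon$, and $4T$. Choose $\beta\in\Hscr_1$ of size $O(\epsilon)$ such that $V+\beta$ has no conjugate periods. Since $\Omega'$ retracts onto $K$, we have $V+\beta=\Re w$ with $w\in\Oscr(\Omega')$ and $w=O(\epsilon)$ on $K$. For the same reason, the functions in $\mathscr F$ extend to $\Omega'$. By the inverse function theorem, $h=e^{w+\phi}$ is correct on $\Omega'$ for some $\phi\in\mathscr F$ of size $O(\epsilon)$.

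The spaces $\Hscr_1$ and $\Re\mathscr F$ consist of bounded functions and were fixed before $\epsilon$. Hence $|\log|h|-V|\le1$ on all of $\Omega'$ when $\epsilon$ is small. Every divergent path in $\Omega'\setminus S$ from $p_0$ thus has length at least $4T/e$ for $|h\Phi|$. So the boundary of a large compact domain $K'\subset\Omega'$ which retracts onto $K$ is at distance greater than $T$ from $p_0$. Such a domain is Runge in $M'$, because $H_1(K')\to H_1(M')$ is injective. Lemma \ref{le:periods}(ii) on $K'$ gives an element of $\Lscr_T$ close to $1$ on $K$.
\end{proof}

\section{Completion of the proofs}\label{sec:proofs}

\subsection{The obstruction at a tame end}

\begin{proposition}\label{pr:tame}
Suppose that $G$ is tame at an end $e$ of $M$.
\begin{enumerate}[{\rm (i)}]
\item For some $F$, the complete immersions are not dense in $(\Gscr,\Flux)^{-1}(G,F)$.
\item If $e$ is not annular, then for some $F$ this fibre contains no complete immersion.
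\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be as in Lemma \ref{le:L}. Take connected neighborhoods $U_1,U_2$ of $e$, with compact boundaries, such that $\overline U_2\subset U_1$ and $\overline U_1\subset U$. Choose a positive continuous function $\Lambda$ on $M$ with $\Lambda\ge L_U$ on $U_1$, and consider the metric $\tau=|\Phi|/\Lambda$. Exhaust $M$ by connected smoothly bounded Runge compact domains $K_1\Subset K_2\Subset\cdots$. Each $H_1(K_m)=H_1(K_m,\Z)$ is a direct summand of the next. Let $\mathcal S$ be the set of nonzero classes in $H_1(M)$ represented by simple loops of $\tau$-length at most $12$.

\begin{claim}\label{cl:finite}
The set $\mathcal S\cap H_1(K_m)$ is finite for each $m$.
\end{claim}

Let $\gamma$ be such a loop, homologous to a cycle $\alpha$ in $K_m$. By the coarea formula we can enlarge $K_m$, within a fixed collar, to a domain $K'$ whose boundary meets $\gamma$ transversally in at most $N$ points. Here $N$ does not depend on $\gamma$. The cycle $\gamma-\alpha$ bounds a $2$-chain, which we view as an integer-valued function $w$ with compact support. Each component of $M\setminus K'$ has noncompact closure and is cut by $\gamma$ into at most $N+2$ pieces. On one of these pieces $w=0$, and $w$ jumps by $\pm1$ across $\gamma$. So $|w|\le N+1$ off $K'$. Therefore $\gamma$ is homologous to the sum of $\gamma\cap K'$ and of arcs of $bK'$ with multiplicities at most $N+1$. This cycle has bounded length and lies in a fixed compact set, which proves the claim.

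We can now define $F$ successively on the groups $H_1(K_m)$ so that
\begin{equation}\label{eq:F}
|F|\ge1\quad\text{on }\mathcal S.
\end{equation}
At each stage we take a large multiple of a generic homomorphism on the complementary summand. In the same way we can impose arbitrary lower bounds on $|F(\alpha_j)|$, for any classes $\alpha_j\notin H_1(K_j)$.

\begin{claim}\label{cl:bound}
Let $F$ satisfy \eqref{eq:F}, and let $u$ be a complete immersion with flux $F$ and $2\partial u=h\Phi$. Put $\delta_u=\min\{1,\dist_u(U_2,M\setminus U_1)\}>0$. Then $\Lambda|h|\ge\delta_u/100$ on $U_2$.
\end{claim}

Put $\kappa=\Lambda|h|$, so that the metric of $u$ is $\kappa\tau$. Consider a point $q$ with $\kappa(q)<1/6$ and $\dist_u(q,M\setminus U_1)>2\kappa(q)$. By the definition of $L_U$, the injectivity radius at $q$ is at most $\kappa(q)$. Since $K_u\le0$, there is a simple noncontractible geodesic loop at $q$ of length $\ell\le2\kappa(q)$.

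Suppose that this loop is homologous to zero. Then it bounds a compact domain $\Sigma$ of positive genus. By (F4), $\Sigma$ has area at most $\ell^2/4$, and so each of its points is at distance less than $\ell/2$ from $b\Sigma$. Thus $\Sigma$ lies in the ball of radius $\ell$ about $q$. A nonseparating loop of $\Sigma$ is then homologous to a sum of loops through $q$ of length less than $3\ell$. One of them is nonzero in $H_1(M)$. After a small perturbation it splits into simple loops, one of which is again nonzero.

In either case there is a simple loop $\gamma$, nonzero in $H_1(M)$, which has length at most $6\kappa(q)$ and lies within distance $6\kappa(q)$ of $q$. Then $|F(\gamma)|<1$, so by \eqref{eq:F} its $\tau$-length exceeds $12$. Hence $\gamma$ contains a point $q'$ with $\kappa(q')<\kappa(q)/2$.

If $\kappa(q_0)<\delta_u/100$ for some $q_0\in U_2$, this step can be repeated indefinitely, since we never move farther than $12\kappa(q_0)$ from $q_0$. We get a Cauchy sequence along which $\kappa\to0$. This contradicts completeness and proves the claim.

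\smallskip
(i) Take $F$ satisfying \eqref{eq:F}, and use Lemma \ref{le:periods} with $S=\varnothing$. Let $h_0\in\Oscr^*(M)$ be correct. Choose $K_m$ containing a neighborhood of $bU_2$, and a point $p\in U_2\setminus K_m$. Then $\delta_u\ge c>0$ whenever $2\partial u=h\Phi$ with $h$ close to $h_0$ on $K_m$. By Runge's theorem there is $w\in\Oscr(M)$ which is small on $K_m$ and has $\Re w(p)$ as negative as we please. By Lemma \ref{le:periods}(i), $h_0e^{w+\phi}$ is correct on $K_m$ for a small $\phi$ in a fixed finite-dimensional space. Apply Lemma \ref{le:periods}(ii) on a Runge domain which contains $p$ and retracts onto $K_m$. We get a correct $h\in\Oscr^*(M)$, close to $h_0$ on $K_m$, with $\Lambda(p)|h(p)|<c/100$. By Claim \ref{cl:bound}, the corresponding immersion is not a limit of complete immersions in its fibre.

(ii) Since $e$ is not annular, there are loops $\alpha_j\subset U_2$ whose classes do not lie in $H_1(K_j)$. Fix $p\in U_2$. By Claim \ref{cl:bound} and Harnack's inequality, there are constants $c_j\ge1$, independent of $F$ and $u$, such that
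\[
\log|h|\le c_j\big(1+\log(1/\delta_u)+|\log|h(p)||\big)\quad\text{on }\alpha_j.
\]
So $|F(\alpha_j)|\le e^{c_jC(u)}\,\length_{|\Phi|}(\alpha_j)$ for all $j$. Choose $F$ satisfying \eqref{eq:F} and $|F(\alpha_j)|\ge e^{jc_j}\,\length_{|\Phi|}(\alpha_j)$ for all $j$. Then no such $u$ exists.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume (b), and let $S$ be the set of punctures at which $G$ is tame. By Theorem \ref{th:tests}(i) and Proposition \ref{pr:puncture}(ii), near each $s\in S$ there is a lift $\Phi_s$ which is complete at $s$. The forms $\lambda\cdot\Phi_s$, $\lambda\neq0$, that are meromorphic at $s$ have bounded order there, since they lie in a finite-dimensional space and $G$ is full. Multiplying $\Phi_s$ by a function with a pole of high order at $s$, we achieve (N) and keep completeness. Holomorphic line bundles on $M'$ are trivial. So there is a lift $\Phi$ over $M$ such that each quotient $\Phi/\Phi_s$ extends to $s$ holomorphically and without a zero. Proposition \ref{pr:Baire} now gives (a).

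Assume (a). Then $G$ is wild at the funnels by Theorem \ref{th:tests}(iii), and at the non-annular ends by Proposition \ref{pr:tame}(ii). If it were wild at no end, then $M$ would be a compact Riemann surface minus finitely many tame punctures. By Proposition \ref{pr:puncture}(iii), the differentials of two complete immersions with Gauss map $G$ would differ by a meromorphic function whose divisor is supported at the punctures. There are countably many such functions up to constant factors. So the fluxes would lie in countably many subspaces of $H^1(M,\R^n)$ of real dimension at most $2$. Since $M\not\cong\C$, this space has dimension at least $3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic}]
Up to translations, the fibre over $(G,F)$ is the space $\Lscr$ with $S=\varnothing$. So the first two assertions follow from Propositions \ref{pr:Baire} and \ref{pr:tame}(i).

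For the last one we use a Baire argument, as in \cite{AL}. Let $U_1,U_2,\dots$ list the components of the complements of a Runge exhaustion of $M$, and fix $p_m\in U_m$. Normalize all lifts to have a fixed norm at $p_m$. Then $L_{U_m}(p_m)$ is a function of $G\in\Oscr(M,\Q)$; its definition and \eqref{eq:lower} do not require fullness. The full maps form a dense open subset of this completely metrizable space \cite[Section 1]{AL}. It therefore suffices to show that each set $\{G:L_{U_m}(p_m)>T\}$ is open and dense.

It is open because nearby maps have nearby lifts over a disc. For density, let $G$ and a Runge compact set $K$ be given. Choose a conformal embedding $\psi:\D\to U_m$ with $\psi(0)=p_m$, and a radius $r<1$, such that $\psi(r\D)$ contains a disc $D$ disjoint from $K$. There are holomorphic maps from $D$ to $\Q$ for which the interior of $D$ has arbitrarily large $\mu$-measure; compose a conic with a high power of a coordinate. Since $\Q$ is an Oka manifold, there is a map in $\Oscr(M,\Q)$ which approximates such a map on $D$ and approximates $G$ on $K$ \cite[Theorem 1.13.3]{AFLbook}. By \eqref{eq:lower} with $\Delta=r\D$, it satisfies $L_{U_m}(p_m)>T$.
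\end{proof}

\begin{proof}[Proof of Corollary \ref{co:finite}]
All ends are annular. Part (a) follows from Theorems \ref{th:main} and \ref{th:tests}(iii). The first assertion of (b) follows from Theorem \ref{th:tests}(i) and the implication (b)$\Rightarrow$(a) of Theorem \ref{th:main}, whose proof is valid for every $M$. The second is Proposition \ref{pr:puncture}(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:four}]
The surface $M$ is the interior of a compact bordered Riemann surface minus finitely many points. Let $f$ be an Ahlfors function of the bordered surface. By the construction of Voss \cite[Theorem 8.3]{Osserman}, there is a complete nonflat conformal minimal immersion $u_0:\D\to\R^3$ whose Gauss map omits the four given points. Near each funnel, $u_0\circ f$ is a conformal minimal immersion which is complete at that end. By Theorem \ref{th:tests}(iii), the full map $G=\Gscr(u_0)\circ f$ is wild at every funnel. Corollary \ref{co:finite}(a) finishes the proof.
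\end{proof}

\end{document}
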